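\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\step}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{Near-domination among many vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Say that $u$ ``$t$-dominates'' $v$ if all but at most $t$ neighbours of $v$ are equal or adjacent to $u$. Reed, Scott and Seymour showed that if among every two vertices one $t$-dominates the other, then $O(t^4)$ changes of adjacency at each vertex produce a threshold graph. We extend this from two vertices to any number. Fix $k$, and suppose that among every $k+1$ vertices one $t$-dominates another. Then $O(t\log t)$ changes at each vertex produce a graph that consists of $k$ threshold graphs pairwise joined by half-graphs, and has Dilworth number $O(t^{k-1})$. All three bounds are best possible. Dilworth number $k$ can be reached by changing an $O(t)$-degenerate set of pairs.

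We also prove the $O(t\log t)$ bound, with a number of pieces depending only on $k$, assuming just that no $k+1$ vertices each have more than $t$ private neighbours, in the graph or in its complement.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, logarithms are to base two, and partitions may have empty parts unless we say otherwise. We write $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$. Following Reed, Scott and Seymour~\cite{RSS}, $u$ {\em $t$-dominates} $v$ if $|N(v)\setminus N[u]|\le t$, and a graph is {\em $t$-dominating} if every two of its vertices are so related, in one order or the other. For graphs $G,H$ with a common vertex set, the edges of $G\triangle H$ are the pairs adjacent in exactly one of them, and the {\em local difference} between $G$ and $H$ is the maximum degree of $G\triangle H$. The $0$-dominating graphs are the threshold graphs, and the main theorem of~\cite{RSS} is:

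\begin{thm}\label{old}
Every $t$-dominating graph has local difference at most $646t^4$ from a threshold graph.
\end{thm}

What if we can find near-domination only in every set of $k+1$ vertices? Let $w_t(G)$ be the largest size of a set of vertices none of which $t$-dominates another. Thus \ref{old} concerns the graphs with $w_t(G)\le 1$, and $w_0(G)$ is the {\em Dilworth number} of $G$, studied by F\"oldes and Hammer~\cite{FH}.

A {\em half-graph} is a bipartite graph in which the neighbourhoods of the vertices on one side (equivalently, on each side) are linearly ordered by inclusion. Let us call a graph a {\em $k$-patchwork} if its vertex set can be partitioned into $k$ sets, each inducing a threshold graph, such that the edges between any two of the sets form a half-graph. By Dilworth's theorem~\cite{Dil}, every graph with $w_0(G)\le k$ is a $k$-patchwork. Our main result is the following.

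\begin{thm}\label{main}
Let $k,t\ge1$ be integers and let $w_t(G)\le k$. Then $G$ has local difference at most $66k^2t\log(2kt)$ from a $k$-patchwork with Dilworth number at most $(272kt)^{k-1}$.
\end{thm}

The case $k=1$ is \ref{old} with a better bound; the proof gives $2t\log t+31t$. For every fixed $k$, all three parameters in \ref{main} are optimal, the first exactly and the others up to a constant factor:
\begin{itemize}
\item $k$ parts are needed, whatever function of $k,t$ we allow for the local difference;
\item Dilworth number at least $(t/k)^{k-1}$ is needed, again whatever function we allow; and
\item local difference of order $t\log t$ is needed, even if we allow any fixed number of parts.
\end{itemize}

The obvious guess would have been that $G$ has bounded local difference from a graph of Dilworth number at most $k$. By the second bullet this is false for every $k\ge2$. It becomes true, with a bound linear in $t$, if degeneracy replaces maximum degree. (A graph is {\em $d$-degenerate} if each of its nonnull subgraphs has a vertex of degree at most $d$.)

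\begin{thm}\label{degen}
Let $k,t\ge1$ be integers and let $w_t(G)\le k$. Then there is a graph $H$ on $V(G)$ with Dilworth number at most $k$, such that $G\triangle H$ is $44k^2t$-degenerate.
\end{thm}

The hypothesis can be weakened much further, by letting several vertices share the work of dominating another. If $v\in K\subseteq V(G)$, a {\em private neighbour} of $v$ is a vertex outside $K$ whose only neighbour in $K$ is $v$. We say $K$ is {\em $t$-private} if each of its members has more than $t$ private neighbours, and {\em $t$-antiprivate} if it is $t$-private in the complement of $G$. Let $p_t(G)$ be the largest size of a set of either kind. Then $p_t(G)\le w_t(G)$, and $p_t(G)\le1$ again says that $G$ is $t$-dominating.

\begin{thm}\label{private}
For every integer $k\ge1$ there exist $g,C$ such that, for every integer $t\ge1$, every graph $G$ with $p_t(G)\le k$ has local difference at most $Ct\log(2t)$ from a $g$-patchwork.
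\end{thm}

A hypothesis of this form is necessary for being close to a patchwork, as we show in \ref{converse}.

Apart from~\cite{RSS}, the closest earlier work is a theorem of Atminas~\cite{Atm} on graphs with no induced star forest and no related graph. It implies that if $p_t(G)\le k$, then $V(G)$ can be partitioned into boundedly many cliques and stable sets, with nearly nested neighbourhoods between any two of them. Together with the matrix theorem of~\cite{RSS}, this gives a qualitative form of \ref{private}. But the bound on the number of parts then depends on $t$, and the bound on the local difference is that number times a quartic in $t$. In \ref{private} the number of parts is independent of $t$, and the local difference has the right order. For bipartite graphs with $k=t=1$, Alecu, Atminas, Lozin and Malyshev~\cite{AALM} showed that local difference two from a half-graph can be achieved.

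As in~\cite{RSS}, most of the work concerns matrices, and it is done in section 3. We deduce \ref{main} and \ref{degen} in section 4 and \ref{private} in section 5. The lower bounds are in section 6.

\section{Half-graphs and patchworks}

A {\em bigraph on $(A,B)$} is a bipartite graph with the specified bipartition $(A,B)$. We think of it as a 0/1 matrix, and call the members of $A$ {\em rows} and those of $B$ {\em columns}. In a bigraph, non-neighbours of a vertex are always taken on the other side, and the complement is the bipartite complement. For disjoint sets $X,Y$ of vertices of a graph $G$, we denote by $G[X,Y]$ the bigraph formed by the edges between them. We need the standard fact that a clique and a stable set joined by a half-graph form a threshold graph (see~\cite[section 2]{RSS}).

Given partitions $A_1,\ldots,A_m$ of $A$ and $B_1,\ldots,B_m$ of $B$, a pair $a\in A_i$, $b\in B_j$ is {\em misplaced} if either $i<j$ and $a,b$ are adjacent, or $i>j$ and they are nonadjacent. If no pair is misplaced, $G$ is the {\em skew sum} of the bigraphs $G[A_i,B_i]$. In a skew sum, the neighbourhood of a row in $A_i$ is included in that of every row in a later set. Consequently a skew sum of half-graphs is a half-graph.

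Here is the converse to \ref{private}.

\begin{thm}\label{converse}
If $G$ has local difference at most $d$ from a $g$-patchwork $H$, and $t=(g^2+1)d$, then $p_t(G)\le g^2$. In particular $p_0(H)\le g^2$.
\end{thm}
\Proof
The complement of a $g$-patchwork is a $g$-patchwork, so it is enough to rule out a $t$-private set $K$ of size $g^2+1$. At most $t$ vertices have a neighbour in $K$ in $G\triangle H$, so every $v\in K$ still has a private neighbour $v'$ in $H$. There are distinct $u,v\in K$ such that $u,v$ lie in one part of the patchwork and $u',v'$ lie in one part. This is impossible in a threshold graph and in a half-graph, and \ref{converse} follows.~\bbox

\section{Rounding a matrix}

In this section $k,s,t$ are positive integers, and $c=2k(k+1)$. A bigraph is {\em $(k,t)$-free} if no set of $k+1$ rows, and no set of $k+1$ columns, is $t$-private or $t$-antiprivate. This property survives deleting vertices, complementing, and exchanging rows with columns. We write $N(K)=\bigcup_{a\in K}N(a)$.

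\begin{thm}\label{free}
Let $G$ be a $(k,t)$-free bigraph on $(A,B)$, and let $A'\subseteq A$ be nonempty.
\begin{itemize}
\item There exists $K\subseteq A'$ with $1\le |K|\le k$ such that $|N(a)\setminus N(K)|\le t$ for all $a\in A'$.
\item If $Z\subseteq B$, every row in $A'$ has at most $s$ neighbours in $Z$, and every column in $Z$ has at least $2t$ neighbours in $A'$, then $|Z|\le cs$. The same holds with non-neighbours in place of neighbours.
\end{itemize}
\end{thm}
\Proof
Choose $K\subseteq A'$ with $1\le|K|\le k$ and $|N(K)|$ maximum. If $|N(a)\setminus N(K)|>t$ for some $a\in A'$, then $|K|=k$. Since $K\cup\{a\}$ is not $t$-private, we can delete one of its members and lose at most $t$ neighbours, contrary to the choice of $K$.

For the second statement, suppose $|Z|>cs$, and choose $z_1,\ldots,z_{k+1}\in Z$ uniformly and independently. For $i\ne j$, let $f_{ij}$ be the proportion of $N(z_i)\cap A'$ that is adjacent to $z_j$. Its expectation is at most $s/|Z|$, so for some choice the $k(k+1)$ numbers $f_{ij}$ sum to less than $1/2$. Then the $z_i$ are distinct and form a $t$-private set, a contradiction. Complementing gives the last assertion of \ref{free}.~\bbox

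The next result is our main tool. Suppose the rows are divided into blocks, whose neighbourhoods nearly increase from block to block. We would like to divide the columns correspondingly and obtain almost a skew sum. A column with many early neighbours and many late non-neighbours cannot be placed anywhere. We show that all other columns can be placed, and that the rows are nearly nested on the exceptional ones.

\begin{thm}\label{blocks}
Let $s\ge t$, and let $G$ be a $(k,t)$-free bigraph on $(A,B)$. Let $A_1,\ldots,A_m$ be a partition of $A$ into $m\ge1$ nonempty sets, such that $|N(a)\setminus N(a')|\le s$ whenever $a$ is in an earlier set than $a'$. Call a column {\rm wild} if for some $i$ it has more than $4s$ neighbours in $A_1\cup\cdots\cup A_i$ and more than $4s$ non-neighbours in $A_{i+1}\cup\cdots\cup A_m$. Let $W$ be the set of wild columns. Then:
\begin{itemize}
\item of every two rows, one has at most $2cs$ neighbours in $W$ that are nonadjacent to the other; and
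\item there is a partition $B_1,\ldots,B_m$ of $B\setminus W$ such that, in $G[A,B\setminus W]$, every column is in at most $8s$ misplaced pairs, and every row is in at most $(2c+2)s+(k+1)s(\log s+5)$.
\end{itemize}
\end{thm}
\Proof
For $1\le i<m$, let $P_i$ be the set of columns with more than $4s$ neighbours in $A_1\cup\cdots\cup A_i$, and $Q_i$ the set with more than $4s$ non-neighbours in $A_{i+1}\cup\cdots\cup A_m$. Let $S_i=N(K)$, where $K\subseteq A_i$ is given by the first bullet of \ref{free} with $A'=A_i$. Put $P_0=S_0=\emptyset$, and for $i\ge m$ put $P_i=S_i=B$ and $Q_i=\emptyset$. The sets $P_i$ increase with $i$, and the sets $Q_i$ decrease. Let $E=\lceil\log s\rceil+3$ and $M=2^E$; thus $M\ge 8s$.

\step{1}{If $a\in A_i$, then $|P_{i-1}\setminus N(a)|\le cs$, and $|N(a)\cap Q_i|\le cs$, and $|N(a)\setminus P_{i+M}|\le2s$.}
Every row in a set before $A_i$ has at most $s$ neighbours in $P_{i-1}\setminus N(a)$, and every row in a set after $A_i$ has at most $s$ non-neighbours in $N(a)\cap Q_i$. So the first two bounds follow from \ref{free}. For the third we may assume $i+M<m$. Take one row from each of $A_{i+1},\ldots,A_{i+M}$. Each of these $M$ rows has at most $s$ non-neighbours in $N(a)$, while each column outside $P_{i+M}$ is nonadjacent to at least $M-4s\ge M/2$ of them. So (1) holds.

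\medskip
Let $a\in A_i$ and $a'\in A_j$ with $i\le j$. A wild column lies in $P_h\cap Q_h$ for some $h$, and hence in $Q_i$ (if $h\ge i$) or in $P_{j-1}$ (if $h<i$). By (1), at most $2cs$ wild columns belong to $N(a)\setminus N(a')$, which is the first bullet.

\step{2}{If $a\in A_i$, then $|N(a)\setminus S_h|\le s$ for $h\ge i$, and $|S_h\setminus N(a)|\le ks$ for $0\le h<i$.}
This is trivial if $h=0$ or $h\ge m$, and for $h=i<m$ it is the choice of $S_i$. In the other cases it holds because $S_h$ is the union of the neighbourhoods of between one and $k$ rows of $A_h$. So (2) holds.

\medskip
We turn the sets $S_i$ into a chain, using the familiar dyadic way to join any two points of a path by two jumps. Let $\lceil i\rceil_e$ and $\lfloor i\rfloor_e$ denote $i$ rounded up and down to a multiple of $2^e$. For $1\le i\le m$ define
$$R_i=P_{i+M}\cap\bigcap_{e=0}^E S_{\lceil i\rceil_e},\qquad U_i=(P_i\cup R_1\cup\cdots\cup R_i)\setminus Q_i,$$
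and let $U_0=\emptyset$. Then $U_0\subseteq U_1\subseteq\cdots\subseteq U_m=B$. Let $B_i=U_i\setminus(U_{i-1}\cup W)$.

\step{3}{For $0\le i<m$, $U_i\subseteq P_i\cup\bigcup_{e=0}^E S_{\lfloor i\rfloor_e}$.}
Let $1\le j\le i$. If $j+M\le i$ then $R_j\subseteq P_i$. Otherwise $\{j,\ldots,i\}$ has at most $2^E$ members. Choose $e\le E$ maximum such that it contains a multiple of $2^e$. It contains only one: this is clear if $e=E$, and if $e<E$ it holds because one of any two consecutive multiples of $2^e$ is a multiple of $2^{e+1}$. Hence $\lceil j\rceil_e=\lfloor i\rfloor_e$, and $R_j\subseteq S_{\lfloor i\rfloor_e}$. So (3) holds.

\medskip
A column forming a misplaced pair with $a\in A_i$ lies in $N(a)\setminus U_i$ or in $U_{i-1}\setminus N(a)$. Since $U_i\supseteq R_i\setminus Q_i$, (1) and (2) give
$$|N(a)\setminus U_i|\le cs+2s+(E+1)s;$$
and (1), (2) and (3) give $|U_{i-1}\setminus N(a)|\le cs+(E+1)ks$. As $E+1\le\log s+5$, this is the bound for rows.

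Finally let $b\in B_j$. Then $b\notin Q_j$, so $b$ has at most $4s$ non-neighbours in the sets after $A_j$. Also $b\notin P_{j-1}$; for otherwise $b\notin Q_{j-1}$, since $b$ is not wild, and then $b\in U_{j-1}$. So $b$ has at most $4s$ neighbours in the sets before $A_j$. This completes the proof of \ref{blocks}.~\bbox

As in~\cite{RSS}, a bigraph with linearly ordered rows and columns is {\em $s$-restricted} if $|N(u)\setminus N(v)|\le s$ whenever $u$ precedes $v$ on the same side, and {\em monotone} if it is $0$-restricted. An $s$-restricted bigraph is $(1,s)$-free. It may have wild columns, but we can cut it into pieces in which they are avoided, if necessary by exchanging rows with columns.

\begin{thm}\label{stairs}
Let $G$ be an $s$-restricted bigraph on $(A,B)$. There are a partition $A_1,\ldots,A_r$ of $A$ into intervals, listed from first to last, a partition $B_1,\ldots,B_r$ of $B$ into intervals, listed from last to first, and a bigraph $F$ on $(A,B)$, monotone in the same orders, such that:
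\begin{itemize}
\item $F$ has no misplaced pair, and every vertex is in at most $8s$ misplaced pairs of $G$; and
\item for each $h$, either all vertices of $A_h$ or all vertices of $B_h$ are {\rm accurate}, where $v$ is accurate if $N_G(v)\setminus N_F(v)$ and $N_F(v)\setminus N_G(v)$ both have size at most $4s$.
\end{itemize}
Moreover, $G\triangle F$ has an orientation with all outdegrees at most $8s$.
\end{thm}
\Proof
Let the rows and columns be $a_1,\ldots,a_m$ and $b_1,\ldots,b_n$ in order; we may assume $m,n\ge1$. We begin with a count like the one in the proof of~\cite[3.3]{RSS}.

\step{1}{There do not exist $u,v$ on opposite sides such that $u$ has more than $2s$ neighbours before $v$, and $v$ has more than $2s$ non-neighbours after $u$.}
Otherwise take a set $X$ of $2s+1$ such neighbours of $u$, and a set $Y$ of $2s+1$ such non-neighbours of $v$. Each member of $Y$ comes after $u$, and so has at most $s$ non-neighbours in $X$. Each member of $X$ comes before $v$, and so has at most $s$ neighbours in $Y$. Thus $(2s+1)^2\le2s(2s+1)$, which is false. So (1) holds.

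\medskip
A {\em point} is a pair of integers $(i,j)$ with $0\le i\le m$ and $0\le j\le n$. Its {\em lower corner} is $\{a_1,\ldots,a_i\}\times\{b_1,\ldots,b_j\}$, and its {\em upper corner} is $\{a_{i+1},\ldots,a_m\}\times\{b_{j+1},\ldots,b_n\}$. Its {\em faults} are the edges in the lower corner and the non-edges in the upper corner. Let $\rho(i,j)$ be the largest number of its faults in one row, and $\gamma(i,j)$ the largest number in one column. The point is {\em high} if some row and some column each contain at least $2s+2$ faults of the lower corner, and {\em low} if the same holds for the upper corner. By (1), a point that is neither high nor low has $\min(\rho,\gamma)\le2s+1$.

\step{2}{There is a path of points from $(0,n)$ to $(m,0)$, each step increasing $i$ by one or decreasing $j$ by one, with no high or low point.}
The point $(0,n)$ is neither high nor low. Suppose we have reached such a point $(i,j)\ne(m,0)$. If $i<m$ then $(i+1,j)$ is not low, and if $j>0$ then $(i,j-1)$ is not high. No point with $i=m$ is low, and no point with $j=0$ is high. So we can continue unless $i<m$, $j>0$, $(i+1,j)$ is high and $(i,j-1)$ is low. In that case some $u\in\{a_1,\ldots,a_{i+1}\}$ has at least $2s+1$ neighbours before $b_j$, and some $v\in\{b_j,\ldots,b_n\}$ has at least $2s+1$ non-neighbours after $a_{i+1}$, contrary to (1). So (2) holds.

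\medskip
A {\em break} is a point of this path with $\max(\rho,\gamma)\le2s+2$. Both ends of the path are breaks. Let the breaks be $(i_0,j_0),\ldots,(i_r,j_r)$ in order, and define
$$A_h=\{a_i:i_{h-1}<i\le i_h\},\qquad B_h=\{b_j:j_h<j\le j_{h-1}\}.$$
A misplaced pair of $G$ containing a vertex of $A_h\cup B_h$ is a fault of $(i_{h-1},j_{h-1})$ or of $(i_h,j_h)$. Since $2s+2\le4s$, each vertex is in at most $8s$ such pairs. Let the edges of $F$ be the pairs that lie in the upper corner of some point of the path. Then $F$ is monotone, and has no edge in the lower corner of any point of the path. Hence $F$ has no misplaced pair.

At a point of the path that is not a break, one of $\rho,\gamma$ is at most $2s+1$ and the other is at least $2s+3$. A step changing $i$ changes $\gamma$ by at most one, and a step changing $j$ changes $\rho$ by at most one. It follows that on the subpath from $(i_{h-1},j_{h-1})$ to $(i_h,j_h)$, either $\gamma\le4s$ throughout or $\rho\le4s$ throughout. Suppose the first, and let $b_j\in B_h$. The subpath has a step from $(i,j)$ to $(i,j-1)$ for some $i$, and $N_F(b_j)=\{a_{i+1},\ldots,a_m\}$. The members of $N_G(b_j)\setminus N_F(b_j)$ give faults of $(i,j)$, and those of $N_F(b_j)\setminus N_G(b_j)$ give faults of $(i,j-1)$. So $b_j$ is accurate. In the second case the rows of $A_h$ are accurate, in the same way.

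Finally, direct each edge of $G\triangle F$ away from an accurate end if it has one, and arbitrarily otherwise. An edge with no accurate end lies in no $A_h\times B_h$, so it is a misplaced pair of $G$. Thus every outdegree is at most $8s$, and \ref{stairs} follows.~\bbox

\begin{thm}\label{matrix}
Every $s$-restricted bigraph $G$ on $(A,B)$ has local difference at most $2s\log s+28s$ from a half-graph on $(A,B)$ that is $17s$-restricted in the same orders.
\end{thm}
\Proof
Apply \ref{stairs}. For each $h$ we find a $17s$-restricted half-graph $H_h$ with local difference at most $2s\log s+20s$ from $G[A_h,B_h]$. We may assume $A_h,B_h\ne\emptyset$ and, by symmetry, that the columns in $B_h$ are accurate.

Apply \ref{blocks} to $G[A_h,B_h]$, with $k=1$, $t=s$, and each row in a set by itself. If $b\in B_h$ and $A_h$ is split into an initial and a final segment, then either the first is disjoint from $N_F(b)$ or the second is included in $N_F(b)$. Since $b$ is accurate, it is therefore not wild. Let $H_h$ be obtained by reversing the adjacency of the pairs that are misplaced in the partition given by \ref{blocks}. This changes at most $2s\log s+20s$ entries in each row and $8s$ in each column. In $H_h$ the neighbourhoods of the rows increase, so it is a half-graph; and as $s+8s+8s=17s$, it is $17s$-restricted.

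Let $H$ be the skew sum of $H_1,\ldots,H_r$. It is a half-graph, and forming it costs at most $8s$ more changes at each vertex. Let $u$ precede $v$ on the same side. If they belong to different summands then $N_H(u)\subseteq N_H(v)$, and otherwise they have the same neighbours outside their summand. So $H$ is $17s$-restricted, and \ref{matrix} follows.~\bbox

\section{Near-domination among $k+1$ vertices}

Near-domination is not transitive, so Dilworth's theorem does not apply to it directly. However, the errors cannot accumulate far. An ordered set of vertices is an {\em $s$-chain} if each of its members $s$-dominates all earlier members.

\begin{thm}\label{chains}
If $w_t(G)\le k$, then $V(G)$ can be partitioned into $k$ sets, each of which can be ordered to form a $(2k-1)t$-chain.
\end{thm}
\Proof
Write $\delta(u,v)=|N(u)\setminus N[v]|$. For distinct $u,v,w$ we have $\delta(u,w)\le\delta(u,v)+\delta(v,w)$. Indeed, every vertex other than $v$ that is counted on the left is counted on the right; and if $v$ is counted on the left, then $w$ or $u$ is counted on the right, according as $u,w$ are adjacent or not.

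Order $V(G)$ by nondecreasing degree. If $u$ precedes $v$ then $\delta(u,v)\le\delta(v,u)$. Form an acyclic digraph with an arc from $u$ to $v$ whenever $u$ precedes $v$ and $\delta(u,v)\le t$. Every $k+1$ vertices span an arc. By Dilworth's theorem, applied to reachability, $V(G)$ can be partitioned into $k$ sets such that whenever $u$ precedes $v$ in the same set, there is a directed path from $u$ to $v$. Alternate vertices of a shortest such path span no arc, so the path has at most $2k$ vertices. Hence $\delta(u,v)\le(2k-1)t$, and \ref{chains} follows.~\bbox

The next statement is essentially~\cite[4.2]{RSS}. We include the argument because we need the partition to respect a given order.

\begin{thm}\label{split}
Let $s\ge1$ be an integer. Every $s$-chain in a graph $G$ can be partitioned into an initial segment $I$ and a final segment $K$, such that $G[I]$ and the complement of $G[K]$ have maximum degree at most $3s$.
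\end{thm}
\Proof
Let $I$ be the longest initial segment such that $G[I]$ has maximum degree at most $2s+1$, and let $K$ be the rest. Suppose that some $v\in K$ has at least $2s+2$ non-neighbours in $K\setminus\{v\}$. Let $z$ be the first vertex of $K$, and let $Y\subseteq K\setminus\{v,z\}$ consist of $2s+1$ non-neighbours of $v$. By the choice of $I$, some $u\in I\cup\{z\}$ has a set $X\subseteq I$ of $2s+1$ neighbours. Each member of $Y$ $s$-dominates $u$, and so has at most $s$ non-neighbours in $X$. Each member of $X$ is $s$-dominated by $v$, and so has at most $s$ neighbours in $Y$. Thus $(2s+1)^2\le2s(2s+1)$, a contradiction. Since $2s+1\le3s$, \ref{split} follows.~\bbox

Now we can prove \ref{main} and \ref{degen}, which we restate together.

\begin{thm}\label{both}
Let $k,t\ge1$ be integers and let $w_t(G)\le k$. Then there are graphs $H,H'$ on $V(G)$ such that:
\begin{itemize}
\item $H$ is a $k$-patchwork, $w_0(H)\le(272kt)^{k-1}$, and the local difference between $G$ and $H$ is at most $66k^2t\log(2kt)$; and
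\item $w_0(H')\le k$, and $G\triangle H'$ is $44k^2t$-degenerate.
\end{itemize}
\end{thm}
\Proof
Let $s=(2k-1)t$. Partition $V(G)$ into $s$-chains $V_1,\ldots,V_k$ by \ref{chains}, and partition each $V_i$ into $I_i,K_i$ by \ref{split}. The bigraphs $G[I_i,K_i]$, and $G[V_i,V_j]$ for $i<j$, are $s$-restricted, and every vertex belongs to $k$ of them. Make each $I_i$ stable and each $K_i$ a clique. Then obtain $H$ by replacing each of these bigraphs with the half-graph given by \ref{matrix}, and obtain $H'$ by replacing each with the monotone bigraph given by \ref{stairs}.

In $H'$ each $V_i$ is a $0$-chain, so $w_0(H')\le k$. Also $G\triangle H'$ has an orientation with outdegrees at most $8ks+3s\le22k^2t$, and so it is $44k^2t$-degenerate.

The graph $H$ is a $k$-patchwork, and its local difference from $G$ is at most
$$k(2s\log s+28s)+3s\le66k^2t\log(2kt).$$
It remains to bound $w_0(H)$. Let $D=17s$.

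\step{1}{Suppose that the terms of a finite sequence in $\mathbb Z^r$ are pairwise incomparable in the coordinatewise order, and no coordinate drops by more than $D$ from any term to any later term. Then there are at most $(2D)^{r-1}$ terms.}
We use induction on $r$, the case $r=1$ being clear. We may assume there are at least two terms; let $x$ be the first and $y$ the last. For some $j$ we have $y_j<x_j$. The $j$th coordinate of every term lies between $x_j-D$ and $y_j+D$, so it takes at most $2D$ values. For each value, we apply the inductive hypothesis to the terms with that value, with the $j$th coordinate deleted. So (1) holds.

\medskip
Let $X$ be one of the $2k$ sets $I_i,K_i$. To each $v\in X$ assign the vector of its degrees in the $k$ half-graphs containing it. If the vector of $u$ is at most that of $v$, then $v$ $0$-dominates $u$ in $H$. Since the half-graphs are $D$-restricted, (1) shows that $w_0(H)\le2k(2D)^{k-1}$. For $k\ge2$ we have $2k\le4^{k-1}$, so this is at most $(272kt)^{k-1}$. For $k=1$, $H$ is a threshold graph and $w_0(H)\le1$. This completes the proof of \ref{both}.~\bbox

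\section{Private neighbours}

To prove \ref{private} we divide the rows of a bigraph into layers, simplify each layer by induction, and reassemble the odd and the even layers as skew sums. That outline comes from Atminas~\cite{Atm}. Our layers form only an approximate skew sum, and \ref{blocks} lets us repair it with a number of parts that does not depend on $t$.

Throughout this section, $k,t\ge1$ are integers, and
$$c=2k(k+1),\qquad \ell=2(k+1)^k,\qquad s=2^\ell t.$$
Two rows {\em cross in} a set $X$ of columns if each has more than $s$ neighbours in $X$ that are nonadjacent to the other. A {\em descent of length $n$} consists of rows $a_1,\ldots,a_n$ and sets of columns $X_1\supseteq\cdots\supseteq X_n$, such that $a_i,a_j$ cross in $X_i$ for all $i<j$, and for $i<n$ the row $a_i$ is adjacent to all or none of $X_{i+1}$.

\begin{thm}\label{descent}
A $(k,t)$-free bigraph has no descent of length $\ell$.
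\end{thm}
\Proof
Suppose it has one. By complementing if necessary, we may assume there is a set $J\subseteq\{1,\ldots,\ell-1\}$ of size $(k+1)^k$ such that $a_i$ has no neighbour in $X_{i+1}$, for all $i\in J$. A column is {\em frequent} if more than $t$ columns (itself included) have the same neighbours as it in $\{a_1,\ldots,a_\ell\}$. At most $2^\ell t=s$ columns are not frequent. Hence for $i<j$, some frequent column in $X_i$ is adjacent to $a_i$ and not to $a_j$.

\step{1}{If $J'\subseteq J$ and $|J'|\ge(k+1)^r$, there are a set $I\subseteq J'$ of size $r+1$ and frequent columns $x_i\in X_i$ $(i\in I)$, such that for $i,j\in I$, $x_i$ is adjacent to $a_j$ if and only if $i=j$.}
For $r=0$, take any $i\in J'$ and use that $a_i,a_\ell$ cross in $X_i$. Let $r\ge1$, and let $i$ be the least member of $J'$. Choose a minimal set $Y$ of frequent columns in $X_i\cap N(a_i)$ such that $a_j$ has a non-neighbour in $Y$ for every $j\in J'\setminus\{i\}$. By minimality, for each $y\in Y$ one of these rows has $y$ as its only non-neighbour in $Y$. As the members of $Y$ are frequent, the $|Y|$ rows so obtained form a $t$-antiprivate set, and therefore $|Y|\le k$. Thus some $x_i\in Y$ is nonadjacent to $a_j$ for at least $(|J'|-1)/k\ge(k+1)^{r-1}$ indices $j\in J'$. Apply induction to these indices, and add $i$. The other columns chosen lie in $X_{i+1}$, and so are nonadjacent to $a_i$. So (1) holds.

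\medskip
With $r=k$, (1) gives a $t$-private set of $k+1$ rows. This contradiction establishes \ref{descent}.~\bbox

A bigraph on $(A,B)$ is {\em $(g,d)$-simple} if it has local difference at most $d$ from a bigraph $H$ on $(A,B)$ such that, for some partitions of $A$ and of $B$ into $g$ sets, $H[A',B']$ is a half-graph for every part $A'$ of $A$ and every part $B'$ of $B$. We use two rules.
\begin{itemize}
\item {\em Splitting.} Let $g\ge2$. If the rows (or the columns) are divided into two sets, and both resulting bigraphs are $(g,d)$-simple, then the whole bigraph is $(g^2,2d)$-simple. To see this, take the common refinement of the two partitions of the undivided side.
\item {\em Summing.} A skew sum of any number of $(g,d)$-simple bigraphs is $(g,d)$-simple. To see this, make the changes in each summand, and for each $i$ unite the $i$th parts of the summands, on each side. Any two of the new parts, on opposite sides, are joined by a skew sum of half-graphs.
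\end{itemize}

\begin{thm}\label{simple}
There exist $g,C$, depending only on $k$, such that every $(k,t)$-free bigraph is $(g,Ct\log(2t))$-simple.
\end{thm}
\Proof
Let $s'=4cs$. The {\em row-depth} of a bigraph is zero if, of every two rows, one has at most $s'$ neighbours nonadjacent to the other; and otherwise it is the greatest length of a descent. Define {\em column-depth} symmetrically. Neither increases when vertices are deleted, and for a $(k,t)$-free bigraph both are less than $\ell$, by \ref{descent}. Define
$$g_0=2,\qquad d_0=2s'\log s'+28s',\qquad g_q=g_{q-1}^{16},\qquad d_q=20d_{q-1}.$$
We prove by induction on $q$ that a $(k,t)$-free bigraph $G$ on $(A,B)$ whose two depths sum to at most $q$ is $(g_q,d_q)$-simple. The theorem follows by taking $q=2\ell$.

If both depths are zero, then $G$ is $s'$-restricted when each side is ordered by degree, and we apply \ref{matrix}. So we may assume that the row-depth is positive. Write $g=g_{q-1}$ and $d=d_{q-1}$.

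Let the rows be $a_1,\ldots,a_n$, in order of nondecreasing degree. For $i<j$, the rows $a_i,a_j$ cross in $B$ if and only if $|N(a_i)\setminus N(a_j)|>s$. Call $(i,j)$ {\em bad} if $i<j$ and $|N(a_i)\setminus N(a_j)|>2s$. We divide the rows into intervals, called {\em layers}, as follows. If $a_1,\ldots,a_h$ have been used, where $0\le h<n$, choose $j$ maximum such that either $j=h+1$ or $(i,j)$ is bad for some $i\le h$; the next layer is $\{a_{h+1},\ldots,a_j\}$. Thus the two rows of a bad pair lie in equal or consecutive layers.

\step{1}{If $L$ is a layer and $B'\subseteq B$, then $G[L,B']$ is $(g^4,4d)$-simple.}
We may assume $|L|>1$, so $L\subseteq\{a_{i+1},\ldots,a_j\}$ for some bad pair $(i,j)$. For each $a\in L$,
$$2s<|N(a_i)\setminus N(a_j)|\le|N(a_i)\setminus N(a)|+|N(a)\setminus N(a_j)|,$$
and so $a$ crosses $a_i$ or $a_j$ in $B$. Let $L'$ be the set of rows of $L$ that cross $a_i$ in $B$. A descent in $G[L',B'\cap N(a_i)]$ or in $G[L',B'\setminus N(a_i)]$ extends to a longer descent in $G$, by putting the row $a_i$ and the set $B$ in front. Hence these two bigraphs have smaller row-depth than $G$, and they are $(g,d)$-simple. The same holds with $L\setminus L'$ and $a_j$ in place of $L'$ and $a_i$. Splitting twice gives (1).

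\step{2}{If $A^*$ is the union of the odd-numbered layers, or of the even-numbered layers, then $G[A^*,B]$ is $(g^8,10d)$-simple.}
These layers satisfy the hypothesis of \ref{blocks}, with $2s$ in place of $s$. Let $W$ be the set of wild columns. By the first bullet of \ref{blocks}, $G[A^*,W]$ has row-depth zero, and so it is $(g,d)$-simple. The bounds in the second bullet are at most $d_0\le d$. Thus $G[A^*,B\setminus W]$ has local difference at most $d$ from a skew sum of bigraphs as in (1), and by the summing rule it is $(g^4,5d)$-simple. The splitting rule gives (2).

\medskip
Splitting once more shows that $G$ is $(g^{16},20d)$-simple. This completes the proof of \ref{simple}.~\bbox

We deduce \ref{private}, in a slightly stronger form.

\begin{thm}\label{private2}
There exist $g,C$, depending only on $k$, such that every graph $G$ with $p_t(G)\le k$ has local difference at most $Ct\log(2t)$ from a $g$-patchwork in which every part is a clique or a stable set.
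\end{thm}
\Proof
Let $G'$ be the adjacency matrix of $G$, regarded as a bigraph whose rows and columns are two copies of $V(G)$. For a set $K$ of $k+1$ vertices, passing to $G'$ gives each member at most $k+1$ extra private neighbours or non-neighbours, namely copies of members of $K$. So $G'$ is $(k,t+k+1)$-free. By \ref{simple} it is $(g',d)$-simple, where $d\le C't\log(2t)$ is a positive integer and $g',C'$ depend only on $k$. Let $H'$ be the corresponding bigraph, and take the common refinement of the two partitions of $V(G)$.

Let $X$ be a part of this refinement, and order it so that the neighbourhoods of the rows increase in the half-graph that $H'$ induces between the two copies of $X$. Then $X$ is a $2d$-chain in $G[X]$. By \ref{split} it can be divided into two sets, which become a stable set and a clique after at most $6d$ changes at each vertex. Do this for every $X$, and number the resulting $2g'^2$ sets. Between any two of them use the adjacency of $H'$, taking the earlier set as rows and the later as columns. This is a half-graph. Each vertex incurs at most $d$ changes as a row and $d$ as a column, so the local difference is at most $8d$ in all, and \ref{private2} follows.~\bbox

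\section{Counterexamples}

Two of our claims of optimality are easy. First, the disjoint union $G$ of $k\ge2$ cliques of size $n$ has $w_t(G)\le k$. In any partition of $V(G)$ into $k-1$ sets, one set contains at least $n/k$ vertices from each of two cliques. If $H$ has local difference at most $d$ from $G$ and $n$ is large, this set contains an induced two-edge matching of $H$. So $k$ parts are needed in \ref{main}.

Second, the disjoint union $G$ of $n$ cliques of size $t+1$ is $t$-dominating. If $G\triangle H$ is $(t-1)$-degenerate, then every clique keeps an edge in $H$; choose one from each. Their ends span fewer than $2nt$ changed pairs, so for large $n$ some $k+1$ of these edges form an induced matching of $H$, and $w_0(H)>k$. Hence the bound in \ref{degen} must be at least $t$.

Next we show that the logarithm is needed in \ref{main} and \ref{private}. In view of \ref{converse}, the following applies to patchworks with any fixed number of parts. The graph is a variant of the binary tree example in~\cite[section 5]{RSS}, with each internal node repeated $t$ times.

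\begin{thm}\label{logneeded}
For all integers $g\ge1$ and $t\ge16^g$, there is a $t$-dominating graph $G$ whose local difference from every graph $H$ with $p_0(H)\le g$ is at least $t\lfloor\log t\rfloor/(10g)$.
\end{thm}
\Proof
Let $h=\lfloor\log t\rfloor\ge4g$. Take a clique $Y=\{0,1\}^h$, and for each 0/1 word $w$ of length less than $h$ take a set $X_w$ of $t$ new vertices. The union of the sets $X_w$ is stable. The members of $X_w$ are adjacent to $y\in Y$ if and only if either $y$ begins with $w0$, or $y$ does not begin with $w$ and has a $1$ in the first place where they differ.

If $y$ precedes $y'$ lexicographically, the members of $X_w$ are adjacent to $y$ and not to $y'$ only when $y$ begins with $w0$ and $y'$ with $w1$. This determines $w$, so $y'$ $t$-dominates $y$. A vertex outside $Y$ has degree at most $2^h\le t$, and so is $t$-dominated by every other vertex. Thus $G$ is $t$-dominating.

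Let $p_0(H)\le g$, and let $d$ be the local difference between $G$ and $H$. Choose $z\in\{0,1\}^h$ uniformly at random. For $1\le i\le h$ let $w_i=z_1\cdots z_{i-1}$. Given $z$, choose uniformly and independently a vertex $x_i\in X_{w_i}$, and a word $y_i\in Y$ that begins with $w_i$ followed by $1-z_i$. In $G$, $x_i$ is adjacent to $y_i$ if and only if $z_i=1$; and for $i\ne j$, $x_i$ is adjacent to $y_j$ if and only if $z_{\min(i,j)}=0$. Say $(i,j)$ is {\em spoilt} if $x_iy_j$ is an edge of $G\triangle H$.

\step{1}{The expected number of spoilt pairs is at most $hd/t$, and the expected number of the form $(i,i)$ is at most $d/t$.}
Given $z$ and $y_j$, the vertices $x_i$ are uniform in disjoint sets of size $t$, so the expected number of $i$ with $(i,j)$ spoilt is at most $d/t$. Summing over $j$ gives the first bound. For the second, each $y_i$ is uniform in $Y$, and given $y_i=y$, the vertex $x_i$ is uniform in $X_w$, where $w$ is the prefix of $y$ of length $i-1$. For each $y$ these $h$ sets are disjoint, so the $h$ conditional probabilities sum to at most $d/t$. So (1) holds.

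\medskip
Select each index independently with probability $q=4g/h$. Then discard $i$ whenever $(i,j)$ is spoilt for some selected $j$, possibly $j=i$. By (1), the expected number of indices that remain is at least $qh-(q+q^2h)d/t$. Among them, those with $z_i=1$ give a $0$-private set of vertices $y_i$ in $H$, and those with $z_i=0$ give a $0$-antiprivate set. So at most $2g$ remain. Therefore
$$2g\le\frac{4g(1+4g)}{h}\cdot\frac dt,$$
and $d\ge th/(10g)$, as \ref{logneeded} asserts.~\bbox

The exponent $k-1$ in \ref{main} is also correct. The construction develops the observation in~\cite[section 3]{RSS} that a single row of ones followed by zeroes can keep a $1$-restricted matrix far from every monotone matrix.

\begin{thm}\label{exponent}
For all integers $k\ge2$, $t\ge1$ and $d\ge0$ there is a graph $G$ with $w_t(G)\le k$, such that every graph $H$ with local difference at most $d$ from $G$ satisfies
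$$w_0(H)\ge\left(\left\lfloor\frac t{k-1}\right\rfloor+1\right)^{k-1}.$$
\end{thm}
\Proof
Let $q=\lfloor t/(k-1)\rfloor$, and list $\{0,\ldots,q\}^{k-1}$ as $z^1,\ldots,z^n$, in order of nonincreasing coordinate sum. Take pairwise disjoint sets $C_i,W_i$ $(1\le i\le n)$, each of size $(t+2)d+1$, and further disjoint sets $R_j=\{r_{j1},\ldots,r_{jq}\}$ $(1\le j<k)$. Let $C,W,R$ be the respective unions; thus $|R|\le t$. Make $C$ a clique and $W\cup R$ stable. Join each vertex of $C_i$ to all of $W_1\cup\cdots\cup W_i$, and to those $r_{jh}$ with $h\le z^i_j$.

Each $R_j$ can be ordered as a $0$-chain, and $W\cup C$ is a $t$-chain in the order $W_n,\ldots,W_1,C_1,\ldots,C_n$. So $w_t(G)\le k$.

Given $H$, choose $v_i\in C_i$ with the same neighbours in $R$ in both graphs; this is possible since $|C_i|>td$. Let $i<i'$. Some coordinate of $z^i$ exceeds that of $z^{i'}$, so in $H$ some member of $R$ is adjacent to $v_i$ and not to $v_{i'}$. Since $|W_{i'}|>2d$, some member of $W_{i'}$ is adjacent in $H$ to $v_{i'}$ and not to $v_i$. Hence $w_0(H)\ge n$, as \ref{exponent} asserts.~\bbox

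Private sets behave better than Dilworth number: by \ref{converse}, the patchwork $H$ in \ref{private} has $p_0(H)$ bounded in terms of $k$ alone. But for $k\ge3$ we cannot ask that $p_0(H)\le k$.

\begin{thm}\label{notk}
For all integers $k\ge2$ and $d\ge0$ there is a graph $G$ with $p_1(G)\le w_1(G)\le k$, such that every graph $H$ with local difference at most $d$ from $G$ satisfies $p_0(H)\ge2k-2$.
\end{thm}
\Proof
Let $m=k-1$ and $n=4md+1$. Let $S$ be the bigraph consisting of $m$ disjoint stars, each with $n$ leaves, with the centres as rows. Let $G_1$ be the skew sum of $n$ copies of $S$, and let $G_2$ be a disjoint copy of $G_1$ with rows and columns exchanged. Obtain $G$ from $G_1\cup G_2$ by making the set of all rows a clique.

Every row $0$-dominates every column. Within either $G_i$, one of any two leaves $1$-dominates the other, and one of any two centres from different copies of $S$ $0$-dominates the other. Hence $w_1(G)\le m+1=k$.

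Given $H$, fix a copy of $S$ in $G_1$. Since $n>md$, there is a copy in $G_2$ such that no edge of $G\triangle H$ joins a centre of one copy to a centre of the other. Since $n>4md$, we can choose in turn a leaf of each of these $2m$ stars, nonadjacent in $G\triangle H$ to all $2m$ centres and to the leaves already chosen. The $2m$ rows among these centres and leaves form a $0$-private set in $H$, as \ref{notk} requires.~\bbox

We have not determined how the bounds should depend on $k$. In particular, we do not know whether the factor $k^2$ in \ref{main} and \ref{degen} is needed, and the constants that our proof gives in \ref{private} are very large.

\end{document}
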